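\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\sqbinom}[2]{\begin{bmatrix}#1\\ #2\end{bmatrix}}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\title[The rank of a random triangular matrix: a short proof]{A short proof of the limit law for the rank of a random triangular matrix over $\F_q$}
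\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_n$ be a uniformly random strictly upper-triangular $n \times n$ matrix over $\F_q$. Van Peski proved that the differences $\rank(A_n^{i-1})-\rank(A_n^i)$, $1 \leq i \leq k$, have fluctuations of constant order around $\log_q n$, with an asymptotic joint law given by an explicit series of Hall-Littlewood functions. We give a short proof for all $q$ and $k$, without contour integrals or the moment method. The main observation is that, once an exponentially small tail is removed, the series is exactly the law of the underlying Poissonized Markov chain started from a simple signed measure. A monotone coupling shows that the starting point is forgotten. The argument also bounds the error in total variation by $O(n^{-1/2}\log n)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

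Let $\mathfrak{g}(n,q)$ be the set of strictly upper-triangular $n \times n$ matrices over $\F_q$. Each $A \in \mathfrak{g}(n,q)$ is nilpotent, and the sizes of its Jordan blocks form a partition of $n$ whose $i$th column has length $\rank(A^{i-1})-\rank(A^i)$. The purpose of this note is to prove the known limit theorem for these columns by elementary means.

The study of this partition for uniformly random $A$ was proposed by Kirillov \cite{kirillov}. Borodin \cite{borodin95,borodin99} proved that its rows grow linearly in $n$ and satisfy a central limit theorem. The columns were treated by Van Peski \cite{vp-rank}. They have length about $\log_q n$, and after centering, the first $k$ of them are close in law to a random element $\cL_{k,q^{-1},\chi}$ of
\[
\Sig_k := \{L \in \Z^k : L_1 \geq \cdots \geq L_k\},
\]
where the parameter $\chi$ depends on the fractional part $\{\log_q n\}$. These random variables first arose for products of $p$-adic matrices \cite{vp-local}. Their weights are given by a series which we recall in Definition \ref{def:L}. We compare laws in the following two ways.

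\begin{defi}
For random elements $Y,Z$ of $\Sig_k$, put
\[
D_1(Y,Z) := \sum_{L} |\Pr(Y=L)-\Pr(Z=L)|, \qquad D_\infty(Y,Z) := \sup_{L} |\Pr(Y=L)-\Pr(Z=L)|.
\]
\end{defi}

\begin{thm}\label{thm:main}
Let $q$ be a prime power, let $k \geq 1$, and let $A_n$ be uniform on $\mathfrak{g}(n,q)$. There is a constant $C=C(q,k)$ such that for all $n \geq 2$,
\begin{equation}\label{eq:main}
D_1\left( \big(\rank(A_n^{i-1})-\rank(A_n^i)-\floor{\log_q n}\big)_{1 \leq i \leq k},\ \cL_{k,q^{-1},q^{\{\log_q n\}}} \right) \leq C\,\frac{\log n}{\sqrt n}.
\end{equation}
In particular, the $D_\infty$ distance between these two random variables tends to $0$ as $n \to \infty$.
\end{thm}

The last sentence is the main theorem of \cite{vp-rank}, namely Theorem 1.2 there. The proof in that paper starts from a $k$-fold contour integral for a Hall-Littlewood process, derived in \cite{vp-local} by Macdonald process methods. It de-Poissonizes the integral, removes some residues, and estimates what remains. The bounds on the integrand and the equality of the limiting integral with the series also come from \cite{vp-local}.

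A second route to the laws $\cL_{k,t,\chi}$ is the rescaled moment method of Nguyen-Van Peski \cite{nvp}. M\'esz\'aros \cite{mes-block,mes-tri} applied it to cokernels of block triangular and triangular integer matrices, and \cite{mes-tri} recovers the limit above when $k=1$ and $q$ is prime. That method handles nonuniform entries, which ours does not. It rests on a uniqueness theorem for a moment problem which is indeterminate over the reals, and a further argument is needed to match the moments with the series.

\begin{rmk}
For $k=1$, the corank of $A_n$ is a Markov chain in $n$ which moves from $x$ to $x+1$ with probability $q^{-x}$. This is Morris's approximate counter, whose exact and limiting distributions were studied by Flajolet \cite{flajolet}. The difficulty of Theorem \ref{thm:main} lies in the case $k \geq 2$, where the columns interact.
\end{rmk}

We work directly with the series, which is a sum over an index $d \in \Z$. The first $k$ columns form a Markov chain, and a telescoping sum shows that each term of the series solves the forward equation of its Poissonization. At time $0$ the terms with $d \geq 0$ telescope too, leaving a signed measure of total mass $1$ on the states $(a,0,\ldots,0)$. These terms therefore add up to the law of the chain started from that measure (Proposition \ref{prop:exact}). By monotonicity, the cost of changing the starting point and of undoing the Poissonization is controlled by the mean size of the chain, which is $O(\log n)$. The terms with $d<0$ are negligible.

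The only results we quote are the branching rule for Hall-Littlewood functions and a $q$-series identity of Euler. From \cite{vp-local,vp-rank} we take the formula for the limit, which our argument verifies and would not have predicted. We do not assume that this formula defines a probability distribution, since that comes out of the proof.

Several ingredients have precedents. The Markov chain is due to Kirillov \cite{kirillov} and Borodin \cite{borodin99}. Its Poissonization is the slowed $t$-TASEP of \cite{vp-tasep} in other coordinates, and is also the starting point of \cite{vp-rank}. Identity \eqref{eq:intertwine} is a variant of the intertwining between $q$-Toda operators of consecutive ranks; see Gerasimov-Lebedev-Oblezin \cite{glo} and, for related probabilistic uses, O'Connell-Pei \cite{op}. Coupling copies of the process through common clocks appears in \cite{vp-reflect}, and de-Poissonization by monotonicity goes back at least to Johansson \cite{johansson}. To our knowledge, Proposition \ref{prop:exact} and the resulting proof of Theorem \ref{thm:main} are new.

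\section{Hall-Littlewood background}\label{sec:background}

Fix $t \in (0,1)$ and $k \geq 1$; for matrices we will take $t=1/q$. Constants $C$ depend only on $t$ and $k$, and may change from line to line. Let $(t;t)_m := \prod_{i=1}^m(1-t^i)$ for $0 \leq m \leq \infty$, and let $\left[\begin{smallmatrix} a \\ b\end{smallmatrix}\right]_t := (t;t)_a/((t;t)_b(t;t)_{a-b})$. We set $1/(t;t)_m := 0$ for $m<0$, so that
\begin{equation}\label{eq:poch}
\frac{1}{(t;t)_{m-1}} = \frac{1-t^m}{(t;t)_m} \qquad \text{for all } m \in \Z.
\end{equation}

Let $e_1,\ldots,e_k$ be the standard basis of $\Z^k$, and write $1^j := e_1+\cdots+e_j$, with $1^0 := 0$. For $x \in \Z^k$ and $d \in \Z$ we put $|x| := \sum_i x_i$ and $x-d := (x_1-d,\ldots,x_k-d)$. The set of partitions with at most $k$ parts is $\Y_k := \{x \in \Sig_k : x_k \geq 0\}$, and we identify $\Y_{k-1}$ with $\{\mu \in \Y_k : \mu_k=0\}$. The conjugate of a partition $\la$ is $\la'$, and $m_i(\la) := \la_i'-\la_{i+1}'$.

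The Hall-Littlewood function $Q_\la$ with parameter $t$ is a symmetric function, hence a polynomial in the power sums $p_1,p_2,\ldots$. It satisfies $Q_\emptyset=1$ and the branching rule \cite[Chapter III, \S 5]{mac}
\begin{equation}\label{eq:branch}
Q_\la(z,x_1,x_2,\ldots) = \sum_{\kappa} z^{|\la|-|\kappa|}\, Q_\kappa(x_1,x_2,\ldots) \prod_{\substack{i \geq 1 \\ m_i(\la)=m_i(\kappa)+1}} (1-t^{m_i(\la)}),
\end{equation}
where the sum is over partitions $\kappa$ with $\la_1 \geq \kappa_1 \geq \la_2 \geq \kappa_2 \geq \cdots$. Only one specialization will be needed.

\begin{defi}
For a partition $\mu$, let $f_\mu(s)$ be the polynomial in $s$ obtained from $Q_{\mu'}$ by setting $p_1=1+s$ and $p_r=1$ for $r \geq 2$. In the notation of \cite{vp-rank}, $f_\mu(s)=Q_{\mu'}(\gamma((1-t)s),\alpha(1);0,t)$.
\end{defi}

\begin{lemma}\label{lem:f}
Let $\mu \in \Y_{k-1}$.
\begin{enumerate}
\item[(i)] The value $f_\mu(0)$ is $1$ if $\mu=0$, is $1-t$ if $\mu=1^r$ with $r \geq 1$, and is $0$ otherwise.
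\item[(ii)] We have $\frac{d}{ds}f_\mu(s) = \sum_{i:\, \mu_i>\mu_{i+1}} (1-t^{\mu_i-\mu_{i+1}}) f_{\mu-e_i}(s)$.
\item[(iii)] We have $0 \leq f_\mu(s) \leq (2k)^{|\mu|}e^{s/2}$ for $s \geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $s=0$ we are evaluating $Q_{\mu'}$ at a single variable equal to $1$. So (i) is \eqref{eq:branch} with $z=1$ and all $x_i=0$.

Adjoining the variable $z$ replaces each $p_r$ by $p_r+z^r$, so the coefficient of $z^1$ on the left of \eqref{eq:branch} is $\partial Q_\la/\partial p_1$. On the right, it comes from those $\kappa$ obtained by removing one box from $\la$. A box removed from column $i$ has weight $1-t^{m_i(\la)}$. Taking $\la=\mu'$ gives (ii).

Part (iii) is clear for $\mu=0$. For $\mu \neq 0$, parts (i) and (ii) and induction on $|\mu|$ give
\[
0 \leq f_\mu(s) \leq 1+k(2k)^{|\mu|-1}\int_0^s e^{u/2}\,du \leq (2k)^{|\mu|}e^{s/2}. \qedhere
\]
\end{proof}

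\section{Exact formulas for the limit and prelimit}\label{sec:exact}

We first define the limit and split it into terms. We then describe the Markov chain followed by the columns, and relate the two in Proposition \ref{prop:exact}.

\subsection{The limiting series.} The following is \cite[Definition 3.1]{vp-rank}.

\begin{defi}\label{def:L}
For $\chi>0$ and $L \in \Sig_k$, let
\begin{multline}\label{eq:F}
F_\chi(L) := \frac{1}{(t;t)_\infty}\sum_{d \leq L_k} e^{-\chi t^d}\, \frac{t^{\sum_{i=1}^k \binom{L_i-d}{2}}}{(t;t)_{L_k-d}\prod_{i=1}^{k-1}(t;t)_{L_i-L_{i+1}}} \\
\times \sum_{\mu} (-1)^{|L|-|\mu|-d} \prod_{i=1}^{k-1}\sqbinom{L_i-L_{i+1}}{L_i-\mu_i}_t f_{(\mu_1-d,\ldots,\mu_{k-1}-d)}(\chi t^d).
\end{multline}
The inner sum is over $\mu \in \Z^{k-1}$ with $L_1 \geq \mu_1 \geq L_2 \geq \cdots \geq \mu_{k-1} \geq L_k$; for $k=1$ it has one term. We write $\cL_{k,t,\chi}$ for a random element of $\Sig_k$ with $\Pr(\cL_{k,t,\chi}=L)=F_\chi(L)$.
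\end{defi}

The existence of $\cL_{k,t,\chi}$ will be proved in Corollary \ref{cor:prob}; until then, $F_\chi$ is just a function. For $\nu,\mu \in \Z^k$ with $\mu_k=0$, define
\begin{equation}\label{eq:K}
K(\nu,\mu) := \frac{(-1)^{|\nu|-|\mu|}\, t^{\sum_{i=1}^k\binom{\nu_i}{2}}}{\prod_{i=1}^{k}(t;t)_{\nu_i-\mu_i}\prod_{i=1}^{k-1}(t;t)_{\mu_i-\nu_{i+1}}},
\qquad
g_s(\nu) := e^{-s}\sum_{\mu \in \Y_{k-1}} K(\nu,\mu)f_\mu(s).
\end{equation}
By our convention, $K(\nu,\mu)=0$ unless
\begin{equation}\label{eq:interlace}
\nu_1 \geq \mu_1 \geq \nu_2 \geq \cdots \geq \mu_{k-1} \geq \nu_k \geq 0.
\end{equation}
So the sum in \eqref{eq:K} is finite, and $g_s$ vanishes outside $\Y_k$. Expanding the binomial coefficients in \eqref{eq:F} and shifting $\mu$ by $d$ gives
\begin{equation}\label{eq:Fg}
F_\chi(L) = \frac{1}{(t;t)_\infty}\sum_{d \in \Z} g_{\chi t^d}(L-d).
\end{equation}
This series converges absolutely by the next lemma. Reindexing it shows that
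\begin{equation}\label{eq:shift}
F_\chi(L+r)=F_{\chi t^r}(L) \qquad \text{for } r \in \Z.
\end{equation}

\begin{lemma}\label{lem:tail}
For $s \geq 0$ we have $\sum_{\nu}|g_s(\nu)| \leq Ce^{-s/2}$.
\end{lemma}

\begin{proof}
Given $\nu \in \Y_k$, at most $\prod_i(\nu_i+1) \leq 2^{|\nu|}$ partitions $\mu$ satisfy \eqref{eq:interlace}, and each has $|\mu| \leq |\nu|$. Each Pochhammer symbol in \eqref{eq:K} is then at least $(t;t)_\infty$. By Lemma \ref{lem:f}(iii),
\[
\sum_\nu |g_s(\nu)| \leq \frac{e^{-s/2}}{(t;t)_\infty^{2k-1}}\Big(\sum_{j \geq 0}(4k)^j t^{\binom j2}\Big)^k. \qedhere
\]
\end{proof}

\subsection{The prelimit Markov chain.} For $x \in \Z^k$ we use the convention $x_0=+\infty$, so $t^{x_0}=0$.

\begin{defi}\label{def:chain}
Let $\xi_1,\xi_2,\ldots$ be independent $\Z_{\geq 0}$-valued random variables with $\Pr(\xi_n \geq j)=t^j$ for $j \geq 0$. For $x \in \Y_k$, define a Markov chain $X^x(n)$ on $\Y_k$ as follows. It starts at $X^x(0)=x$. At step $n$, the first coordinate which is at most $\xi_n$ increases by $1$; if there is none, the chain stays where it is. We write $X(n):=X^0(n)$.
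\end{defi}

From a state $x$, coordinate $i$ increases exactly when $x_i \leq \xi_n<x_{i-1}$. The transition probabilities are therefore
\begin{equation}\label{eq:trans}
\Pr(x \to x+e_i)=t^{x_i}-t^{x_{i-1}}, \qquad \Pr(x \to x)=1-t^{x_k}.
\end{equation}
The next statement is a form of \cite[Theorem 2.3]{borodin99}. We include its proof.

\begin{prop}\label{prop:matrix}
If $t=1/q$, then $(\rank(A_n^{i-1})-\rank(A_n^i))_{1 \leq i \leq k}$ has the same law as $X(n)$.
\end{prop}

\begin{proof}
Both vectors are $0$ when $n=0$. Given $A_n=A$, put $x_i=\rank(A^{i-1})-\rank(A^i)$, and build $A_{n+1}$ by appending a uniform column $v \in \F_q^n$ and a zero row. Then
\[
A_{n+1}^i=\begin{pmatrix} A^i & A^{i-1}v \\ 0 & 0\end{pmatrix} \qquad \text{for } i \geq 1.
\]
Let $W_i:=\{w \in \F_q^n : A^{i-1}w \in \im A^i\}$ for $i \geq 1$, and let $W_0:=\emptyset$. Then $W_0 \subset W_1 \subset \cdots$, and $\rank(A_{n+1}^i)=\rank(A^i)+\one[v \notin W_i]$ for all $i \geq 0$. So passing from $A_n$ to $A_{n+1}$ increases $x_i$ by $\one[v \in W_i \setminus W_{i-1}]$. For $i \geq 1$, the space $W_i$ is the kernel of a surjection $\F_q^n \to \im A^{i-1}/\im A^i$, so $\Pr(v \in W_i)=t^{x_i}$. This gives \eqref{eq:trans}.
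\end{proof}

For $h:\Z^k \to \R$, define
\begin{equation}\label{eq:G}
(Gh)(\nu):=-t^{\nu_k}h(\nu)+\sum_{i=1}^k (t^{\nu_i-1}-t^{\nu_{i-1}})\,h(\nu-e_i).
\end{equation}
By \eqref{eq:trans}, the laws $\pi_j$ of $X^x(j)$ satisfy $\pi_{j+1}-\pi_j=G\pi_j$. Let $N_\tau$ be a Poisson variable of mean $\tau$, independent of the $\xi_n$. The law of $X^x(N_\tau)$ is $h_\tau=e^{-\tau}\sum_j \tau^j\pi_j/j!$, and so it solves the forward equation
\begin{equation}\label{eq:forward}
\partial_\tau h_\tau=Gh_\tau.
\end{equation}

\subsection{The series as a signed mixture.} For $a \geq 0$ let
\begin{equation}\label{eq:c}
c_a:=\frac{(-1)^a t^{\binom{a+1}{2}}}{(t;t)_a}, \qquad \text{so that} \qquad \sum_{a \geq 0}c_a=(t;t)_\infty.
\end{equation}
The sum is the case $z=-t$ of Euler's identity $\sum_{a \geq 0} z^at^{\binom a2}/(t;t)_a=\prod_{i \geq 0}(1+zt^i)$; see \cite[Corollary 2.2]{andrews}. The following formula is the main step of the proof.

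\begin{prop}\label{prop:exact}
For all $\tau \geq 0$ and $L \in \Z^k$,
\begin{equation}\label{eq:exact}
\sum_{d \geq 0} g_{\tau t^d}(L-d)=\sum_{a \geq 0}c_a\Pr(X^{ae_1}(N_\tau)=L).
\end{equation}
\end{prop}

We prove it by checking the forward equation and the initial condition, one lemma for each.

\begin{lemma}\label{lem:forward}
We have $\partial_s g_s=Gg_s$.
\end{lemma}

\begin{proof}
We claim that for $\nu \in \Z^k$ and $\mu \in \Y_{k-1}$,
\begin{equation}\label{eq:intertwine}
\big(GK(\cdot,\mu)\big)(\nu)=-K(\nu,\mu)+\sum_{i=1}^{k-1}(1-t^{\mu_i+1-\mu_{i+1}})K(\nu,\mu+e_i).
\end{equation}
Write $K=K(\nu,\mu)$, $y_i=t^{\nu_i-\mu_i}$ for $i \leq k$, and $z_i=t^{\mu_i-\nu_{i+1}+1}$ for $i<k$. For $i<k$, let $K_i$ be the expression for $K$ in \eqref{eq:K} with $(t;t)_{\mu_i-\nu_{i+1}}$ replaced by $(t;t)_{\mu_i-\nu_{i+1}+1}$. Using \eqref{eq:poch} and $\binom{m-1}{2}+m-1=\binom m2$, we get $K=(1-z_i)K_i$ and
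\begin{align*}
t^{\nu_1-1}K(\nu-e_1,\mu)&=(y_1-1)K,\\
(t^{\nu_{i+1}-1}-t^{\nu_i})K(\nu-e_{i+1},\mu)&=(1-y_iz_i)(y_{i+1}-1)K_i,\\
(1-t^{\mu_i+1-\mu_{i+1}})K(\nu,\mu+e_i)&=(1-y_{i+1}z_i)(y_i-1)K_i.
\end{align*}
There are no boundary cases, because \eqref{eq:poch} holds for all integers. The second line minus the third is $(y_{i+1}-y_i)(1-z_i)K_i=(y_{i+1}-y_i)K$. Since $y_k=t^{\nu_k}$, the left side of \eqref{eq:intertwine} minus the sum on its right side equals
\[
-y_kK+(y_1-1)K+\sum_{i=1}^{k-1}(y_{i+1}-y_i)K=-K.
\]
This proves the claim.

Now multiply \eqref{eq:intertwine} by $e^{-s}f_\mu(s)$ and sum over $\mu \in \Y_{k-1}$. In the $i$th term on the right, take $\mu+e_i$ as the new summation variable, noting that $K(\nu,\mu+e_i)=0$ unless $\mu+e_i$ is a partition. By Lemma \ref{lem:f}(ii), the result is
\[
(Gg_s)(\nu)=e^{-s}\sum_{\mu \in \Y_{k-1}} K(\nu,\mu)\Big(-f_\mu(s)+\frac{d}{ds}f_\mu(s)\Big)=\partial_s g_s(\nu). \qedhere
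\]
\end{proof}

\begin{lemma}\label{lem:initial}
Define $c:\Z^k \to \R$ by $c(ae_1)=c_a$ for $a \geq 0$, and $c=0$ elsewhere. Then $g_0(\nu)=c(\nu)-c(\nu-1^k)$ for all $\nu \in \Z^k$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:f}(i), only the terms $\mu=1^r$ with $0 \leq r \leq k-1$ contribute to $g_0(\nu)$. By \eqref{eq:interlace} and the definition of $c$, both sides of the claimed identity vanish unless $\nu=0$ or $\nu=1^j+ae_1$ with $1 \leq j \leq k$ and $a \geq 0$. For $\nu=0$, both sides equal $1$.

Let $\nu=1^j+ae_1$, so that $\sum_i\binom{\nu_i}{2}=\binom{a+1}{2}$. Only $r=j$ and $r=j-1$ can contribute. The term $r=j$ is present when $j<k$, and equals $(1-t)K(\nu,1^j)=c_a$. If $j \geq 2$, the term $r=j-1$ equals $(1-t)K(\nu,1^{j-1})=-c_a$. If $j=1$, it equals
\[
K(\nu,0)=\frac{(-1)^{a+1}t^{\binom{a+1}{2}}}{(t;t)_{a+1}}=c_{a+1}-c_a.
\]
In every case $g_0(\nu)=\one[j=1]\,c_{a+1}-\one[j=k]\,c_a$, which is $c(\nu)-c(\nu-1^k)$.
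\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
For each $L$ both sums in \eqref{eq:exact} are finite, and both vanish unless $L \in \Y_k$. The right side solves \eqref{eq:forward} and equals $c(L)$ at $\tau=0$.

The coefficients in \eqref{eq:G} at $L$ are $t^d$ times those at $L-d$. So by Lemma \ref{lem:forward}, each term $g_{\tau t^d}(L-d)$ on the left also solves \eqref{eq:forward}. By Lemma \ref{lem:initial}, the left side at $\tau=0$ is
\[
\sum_{d \geq 0}\big(c(L-d)-c(L-(d+1))\big)=c(L).
\]
The difference $u_\tau$ of the two sides therefore solves \eqref{eq:forward}, is supported on $\Y_k$, and has $u_0=0$. We show that $u_\tau(L)=0$ for $L \in \Y_k$ by induction on $|L|$. All the values $u_\tau(L-e_i)$ vanish, so $\partial_\tau u_\tau(L)=-t^{L_k}u_\tau(L)$, and hence $u_\tau(L)=0$.
\end{proof}

\section{Asymptotic analysis by coupling}\label{sec:asymptotics}

We deduce Theorem \ref{thm:main} from the following statement about the chain, in which $1/t$ need not be a prime power.

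\begin{thm}\label{thm:chain}
For real $\tau \geq 2$ and $n=\lceil\tau\rceil$,
\[
\sum_{L \in \Sig_k}\big|F_\tau(L)-\Pr(X(n)=L)\big| \leq C\,\frac{\log n}{\sqrt n}.
\]
\end{thm}

In view of Proposition \ref{prop:exact}, the task is to compare $X^{ae_1}(N_\tau)$ with $X(n)$. The chains of Definition \ref{def:chain} all use the same variables $\xi_n$, and we will show that these two are usually equal. The only quantity we need to estimate is the mean size $M(n):=\E|X(n)|$.

\begin{lemma}\label{lem:mean}
For $n \geq 1$ and $j \geq 0$,
\[
M(n) \leq k(1+\log_{1/t}n) \qquad \text{and} \qquad |M(j)-M(n)| \leq |j-n|\,\frac{M(n)}{n}.
\]
\end{lemma}

\begin{proof}
The first coordinate $X_1$ moves from $b$ to $b+1$ with probability $t^b$, so each step adds $t^{-1}-1$ to $\E[t^{-X_1}]$. Thus $\E[t^{-X_1(n)}]=1+(t^{-1}-1)n \leq n/t$. Jensen's inequality and $|X(n)| \leq kX_1(n)$ give the first bound.

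By \eqref{eq:trans}, $M(j+1)-M(j)=\E[t^{X_k(j)}]$, which is positive and nonincreasing in $j$. Since $M(0)=0$, it follows that $M(j)$ is increasing and $M(j)/j$ is nonincreasing. Hence $M(j)$ lies between $M(n)$ and $jM(n)/n$, which gives the second bound.
\end{proof}

\begin{lemma}\label{lem:couple}
For $a,j \geq 0$ and $n \geq 1$,
\[
\Pr\big(X^{ae_1}(j) \neq X(n)\big) \leq t^{-\binom a2}\,(a+3|j-n|)\,\frac{M(n)}{n}.
\]
\end{lemma}

\begin{proof}
A step driven by a common value $\xi$ preserves the coordinatewise order $x \leq y$. Indeed, the order could fail only if $x_i=y_i$ and $x_i$ increases. But then $y_i=x_i \leq \xi<x_{i-1} \leq y_{i-1}$, so $y_i$ increases too. Hence $X^x(j) \geq X(j)$ for every $x \in \Y_k$, and therefore
\[
\Pr(X^x(j) \neq X(j)) \leq \E|X^x(j)|-M(j).
\]
Average over $x$ with respect to the law of $X(a)$. By the Markov property at time $a$, the right side becomes $M(j+a)-M(j)$. On the left, keep only the state $x=ae_1$, which has probability $t^{0+1+\cdots+(a-1)}=t^{\binom a2}$. With Lemma \ref{lem:mean}, this gives
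\[
t^{\binom a2}\Pr(X^{ae_1}(j) \neq X(j)) \leq M(j+a)-M(j) \leq (a+2|j-n|)\frac{M(n)}{n}.
\]
Finally, $X$ is coordinatewise nondecreasing in time, so
\[
\Pr(X(j) \neq X(n)) \leq |M(j)-M(n)| \leq |j-n|\frac{M(n)}{n}.
\]
A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
By \eqref{eq:Fg}, Proposition \ref{prop:exact} and \eqref{eq:c},
\begin{multline*}
(t;t)_\infty\big(F_\tau(L)-\Pr(X(n)=L)\big) \\
=\sum_{a \geq 0}c_a\big(\Pr(X^{ae_1}(N_\tau)=L)-\Pr(X(n)=L)\big)+\sum_{d<0}g_{\tau t^d}(L-d).
\end{multline*}
Take absolute values and sum over $L$. By Lemma \ref{lem:tail} and the inequality $e^{-u} \leq 1/u$, the terms with $d<0$ contribute at most $C\sum_{d<0}2t^{-d}/\tau=O(1/n)$.

For the remaining terms, note that $\E[(N_\tau-n)^2]=\tau+(n-\tau)^2 \leq n$, so $\E|N_\tau-n| \leq \sqrt n$. Also $|c_a|\,t^{-\binom a2}=t^a/(t;t)_a$. Conditioning on $N_\tau$ and applying Lemma \ref{lem:couple}, we see that these terms contribute at most
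\[
2\sum_{a \geq 0}|c_a|\Pr\big(X^{ae_1}(N_\tau) \neq X(n)\big) \leq \frac{2M(n)}{n}\sum_{a \geq 0}\frac{t^a(a+3\sqrt n)}{(t;t)_a} \leq C\,\frac{M(n)}{\sqrt n}.
\]
By Lemma \ref{lem:mean}, $M(n) \leq C\log n$.
\end{proof}

As a byproduct we recover the existence of the limiting random variables, first proved in \cite[Theorem 6.1]{vp-local}.

\begin{cor}\label{cor:prob}
For each $\chi>0$, the function $F_\chi$ is a probability distribution on $\Sig_k$. These distributions are consistent as $k$ varies.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:chain} with $\tau=\chi t^{-r}$ and let the integer $r$ tend to $\infty$. By \eqref{eq:shift}, $F_\chi$ is the $\ell^1$ limit of the laws of $X(\lceil\chi t^{-r}\rceil)-r$, so it is a probability distribution. Consistency passes to the limit, because deleting the last coordinate of the chain on $\Y_k$ gives the chain with $k-1$ coordinates.
\end{proof}

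\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t=1/q$ and $r=\floor{\log_q n}$, so that $nt^r=q^{\{\log_q n\}}$. By Proposition \ref{prop:matrix}, the first random variable in \eqref{eq:main} equals $L$ with probability $\Pr(X(n)=L+r)$. By \eqref{eq:shift}, the second equals $L$ with probability $F_{nt^r}(L)=F_n(L+r)$. So \eqref{eq:main} is Theorem \ref{thm:chain} with $\tau=n$. The last assertion follows since $D_\infty \leq D_1$.
\end{proof}

\begin{rmk}
The same proof applies with any integer centering $r$ and $\chi=nq^{-r}$. By Lemma \ref{lem:tail}, the series \eqref{eq:Fg} converges locally uniformly in $\chi>0$, so $F_\chi(L)$ is continuous in $\chi$. This gives convergence in distribution along any sequence for which $n \to \infty$ and $nq^{-r}$ has a positive limit, which is the formulation in \cite[Theorem 4.1]{vp-rank}.
\end{rmk}

\end{document}
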